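\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{plain}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\allowdisplaybreaks

\begin{document}

\title[Traveling oscillating fronts without localization]{Stability of Traveling Oscillating Fronts under Nonlocalized Perturbations and Unbounded Phase Modulations}
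\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A traveling oscillating front of the equation $U_t=\alpha U_{xx}+G(|U|^2)U$ connects zero to a spatially constant oscillation. Beyn and D\"oding proved its stability for exponentially and for algebraically localized perturbations. Under the same hypotheses we remove localization altogether. The front is stable under every small bounded perturbation, combined with an arbitrary phase modulation of small slope. The solution converges to a modulated front if and only if the initial phase grows uniformly sublinearly at $+\infty$. For bounded perturbations we obtain orbital stability in $L^\infty$, a logarithmic bound for the drift of the interface, and an asymptotic phase under a Dini condition on the tail. An explicit quintic example shows that the drift bound and the Dini condition are sharp. In particular, Lyapunov stability in $L^\infty$ fails. The main step is a bound for the local wavenumber that is uniform in time. As there is no maximum principle, we derive it by doubling the variables in an exponential entropy inequality.
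\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{Evo}
U_t=\alpha U_{xx}+G(|U|^2)U,\qquad x\in\R,\ t\ge0,
\end{equation}
with $\alpha=\alpha_1+i\alpha_2\in\C$ and $G=g_1+ig_2:\R\to\C$. A quadratic polynomial $G$ gives the quintic complex Ginzburg Landau equation. Following Beyn and D\"oding \cite{BD1}, we call a solution
\[
U_\star(x,t)=e^{-i\omega t}V_\star(x-ct),\qquad V_\star(-\infty)=0,\quad V_\star(+\infty)=r\ne0,
\]
a traveling oscillating front (TOF). By gauge invariance we may take $r>0$. The limit $re^{-i\omega t}$ is called the bound state. Its phase relaxes only diffusively, so the linearization about a TOF has no spectral gap. We work under the hypotheses of \cite{BD1}, of which the first three are as follows.

\begin{assumption}\label{A1}
$\alpha_1>0$, $G\in C^3(\R,\C)$ and $g_1(0)<0$.
\end{assumption}
\begin{assumption}\label{A2}
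There is a TOF with $V_\star\in C^2_b$, $c>0$, $r>0$ and $g_1'(r^2)<0$.
\end{assumption}
\begin{assumption}[Spectral condition]\label{A3}
$\alpha_1g_1'(r^2)+\alpha_2g_2'(r^2)<0$.
\end{assumption}

With an additional eigenvalue condition, the main theorem of \cite{BD1} gives exponential stability with asymptotic phase. The perturbation has to be the sum of a small step and a function that is small in an exponentially weighted $H^1$-space. The sequel \cite{BD2} treats perturbations that are small in $H^1$ with a polynomial weight of exponent greater than $9$, and lists the improvement of its threshold as open. Earlier results of Kapitula \cite{Kap} also use weights, and they restrict the coefficients.

For periodic waves, localization has been removed by Hilder, de Rijk and Schneider \cite{HRS} in the real Ginzburg Landau equation and by de Rijk \cite{dR} in reaction-diffusion systems. Planar bistable fronts with exponentially stable end states are treated in \cite{dRvW}. Alexopoulos and de Rijk \cite{AdR} allow large but bounded phase modulations of wave trains. They state stability under wavenumber offsets, where the phase is unbounded, as an open question.

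We consider initial values $e^{i\phi_0}(V_\star+u_0)$ and assume only that $\|\phi_0'\|_\infty+\|u_0\|_\infty$ is small. We prove stability for all such data and determine exactly which solutions converge to a modulated front. For $\phi_0=0$ we relate the decay rate and the drift of the interface to the tail of $u_0$, and we show that the drift can be unbounded.

The proof has two parts. First, we divide the solution by an exact solution of \eqref{Evo} near the bound state, which we call the far field. The quotient differs from the profile by a function that decays exponentially at $+\infty$, although the perturbation does not. Exponential weights in the sense of Sattinger \cite{Sat} then give a spectral gap. This develops the idea of \cite{BD1} to couple the front to the ODE at $+\infty$. Here the ODE is replaced by the full PDE.

Second, we have to bound the wavenumber of the far field for all times, in a situation where nothing decays. For a scalar Hamilton--Jacobi equation this would follow from the maximum principle, which \eqref{Evo} lacks. We use instead an integral version of the doubling of variables of Kru\v{z}kov \cite{Kru}, with a concave modulus as in Ishii and Lions \cite{IL}. It is applied to an exponential entropy, suggested by the Cole--Hopf transform that is used in \cite{dR}. This answers the question of \cite{AdR} for the bound state of \eqref{Evo}. We make no claim about general wave trains.

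Section \ref{sec2} states the results. Section \ref{sec3} contains the linear theory and Section \ref{sec4} the estimates of the far field. The dynamics is decomposed in Section \ref{sec5}, and stability is proved in Section \ref{sec6}. Section \ref{sec7} treats the example with unbounded drift. Two routine arguments are deferred to the Appendix.

\section{Assumptions and main results}\label{sec2}

By \cite[Section 2]{BD1}, Assumptions \ref{A1} and \ref{A2} imply $G(r^2)=-i\omega$, $V_\star\in C^5_b$ and, for some $\mu_\star>0$,
\begin{equation}\label{decay}
|V_\star(x)-r\mathbf 1_{x>0}|+\sum_{j=1}^3|V_\star^{(j)}(x)|\le Ce^{-\mu_\star|x|}.
\end{equation}
The linearization in the co-moving and co-rotating frame is
\[
Lw=\alpha w''+cw'+\big(i\omega+G(|V_\star|^2)\big)w+2G'(|V_\star|^2)V_\star\Re(\overline{V_\star}w).
\]
We identify $\C$ with $\R^2$, and spectra refer to the complexification. The last hypothesis is also that of \cite{BD1}.

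\begin{assumption}[Eigenvalue condition]\label{A4}
Consider $L:H^2\subset L^2\to L^2$. There is $\beta_E>0$ such that $\Re s<-\beta_E$ for all $s$ in the spectrum of $L$ for which $s-L$ is Fredholm of index $0$. Moreover, $\dim\ker L=\dim\ker(L^2)=1$.
\end{assumption}

Solutions of \eqref{Evo} are understood as bounded mild solutions. They are unique, and classical for $t>0$. The letter $C$ denotes constants that depend only on $\alpha$, $G$ and $V_\star$. For a Lipschitz function $\phi_0:\R\to\R$ we define the asymptotic slope
\[
\kappa_+(\phi_0)=\lim_{h\to\infty}\ \sup_{x\ge0}\frac{|\phi_0(x+h)-\phi_0(x)|}{h}.
\]
The limit exists by subadditivity. We write $\kappa(\phi_0)$ if the supremum is taken over all $x\in\R$.

\begin{theorem}\label{thmA}
Let Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold. There are $\delta_0,K>0$ with the following property. Let $\phi_0:\R\to\R$ be Lipschitz, let $u_0\in L^\infty(\R,\C)$, and suppose $\delta:=\|\phi_0'\|_\infty+\|u_0\|_\infty\le\delta_0$. Then the solution of \eqref{Evo} with $U(\cdot,0)=e^{i\phi_0}(V_\star+u_0)$ is global and has the form
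\begin{equation}\label{rep}
U(x,t)=e^{i\phi(x,t)-i\omega t}\big(V_\star(x-ct-\tau(t))+u(x,t)\big)
\end{equation}
with real $\phi$, with $\tau\in C^1([0,\infty),\R)$ and $|\tau(0)|\le K\delta$. The quantity
\[
\Delta(t)=\|\phi_x(\cdot,t)\|_\infty+\|u(\cdot,t)\|_\infty+|\dot\tau(t)|
\]
satisfies
\begin{equation}\label{mainest}
\kappa_+(\phi_0)\le\Delta(t)\le K\delta\quad(t\ge0),\qquad \limsup_{t\to\infty}\Delta(t)\le K\kappa_+(\phi_0).
\end{equation}
In particular, $\Delta(t)\to0$ if and only if $\kappa_+(\phi_0)=0$.
\end{theorem}

The lower bound holds for every representation \eqref{rep} with $\|u\|_\infty\le r/2$, because $U$ then determines $\phi$ up to a bounded function for large $x$.

For $\phi_0=0$ we can say more. Fix any $u_+\in\C$ with $|u_+|\le\delta$. If $u_0$ has a limit at $+\infty$, this limit is the natural choice. We measure the tail of $u_0$ by the nonincreasing function $\cT\ge0$ with
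\[
\cT(R)^2=\sup\Big\{\frac1h\int_x^{x+h}|u_0(y)-u_+|^2\,dy:\ x\ge R,\ h>\sqrt R\Big\}\le4\delta^2 .
\]

\begin{theorem}\label{thmB}
In Theorem \ref{thmA} let $\phi_0=0$. For suitable $\delta_0,K,\nu>0$, independent of $u_0$ and $u_+$, the following holds with $M(t)=\cT(\nu t)+\delta e^{-\nu t}$.
\begin{enumerate}[i)]
\item $\|\phi(\cdot,t)\|_\infty+\sqrt{1+t}\,\Delta(t)\le K\delta$ and $|\tau(t)|\le K\delta+K\delta^2\log(1+t)$.
\item There is $\theta_\infty\in\R$ with $|\theta_\infty|\le K\delta$ such that
\[
\|U(\cdot,t)-e^{i\theta_\infty-i\omega t}V_\star(\cdot-ct-\tau(t))\|_\infty\le KM(t).
\]
\item If $\int_1^\infty\cT(R)^2R^{-1}dR<\infty$, then $\tau_\infty=\lim_{t\to\infty}\tau(t)$ exists and
\[
|\tau(t)-\tau_\infty|\le KM(t)+K\int_t^\infty\frac{M(s)^2}{1+s}\,ds .
\]
\end{enumerate}
\end{theorem}

Thus the TOF is orbitally stable in $L^\infty$, and the solution converges to its orbit whenever $u_0$ has a limit at $+\infty$. Both the profile and the shift converge at the following rates:
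\[
\begin{array}{l|l}
\text{condition on }\R_+&\text{rate}\\\hline
u_0-u_+\in L^p,\ 2\le p<\infty&t^{-1/(2p)}\\
(1+x)^q(u_0-u_+)\in L^2,\ q\ge0&t^{-q-1/4}\\
e^{\mu x}(u_0-u_+)\in L^2,\ \mu>0&\text{exponential.}
\end{array}
\]
None of these norms has to be small, and no decay is required at $-\infty$. The last line covers the data of \cite{BD1}. The second line covers those of \cite{BD2}, as well as the unweighted case excluded in \cite{BD1}. Our convergence is in the supremum norm, whereas \cite{BD1,BD2} measure it in weighted Sobolev norms.

The next result shows that the logarithm in i) and the condition in iii) cannot be dropped.

\begin{theorem}\label{thmC}
Let $\alpha=1$ and $G(s)=(1-s)(3s-2)$. Then $V_\star(x)=(1+e^{-2x})^{-1/2}$ is a TOF with $c=1$, $\omega=0$ that satisfies all four assumptions. Let $0\le q\le\frac12$. For all small $\delta>0$ there is $u_0$ with $\|u_0\|_\infty\le\delta$ and $|u_0(x)|\le\delta(\log x)^{-q}$ for $x\ge3$, such that the shift in Theorem \ref{thmB} satisfies
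\[
\tau(t)\ge C^{-1}\delta^2\int_3^t\frac{ds}{s(\log s)^{2q}}-C_\delta,\qquad t\ge3,
\]
with a constant $C_\delta$ independent of $t$.
\end{theorem}

For $q=0$ the drift is of exact order $\delta^2\log t$. For $0<q\le\frac12$ the perturbation vanishes at $\pm\infty$, and still $\tau(t)\to\infty$. For $q>\frac12$ such a bound on $u_0$ gives an asymptotic phase by Theorem \ref{thmB}.

Finally we state the result on the far field. The function $re^{-i\omega t+\psi}$ solves \eqref{Evo} if $\psi=\rho+i\phi$ solves
\begin{equation}\label{far}
\psi_t=\alpha(\psi_{xx}+\psi_x^2)+\Gamma(\rho),\qquad \Gamma(\rho)=G(r^2e^{2\rho})+i\omega .
\end{equation}
We always take initial values $\psi_0$ with bounded real part and $\psi_0'\in C^2_b$, and we put
\[
n(t)=\|\psi_x(\cdot,t)\|_\infty+\|\rho(\cdot,t)\|_\infty .
\]
Standard semilinear theory \cite{Lun}, applied to $\psi-\psi_0\in\Cub^1$, gives a unique solution that exists as long as $n$ is bounded. The function $n$ is continuous, $\psi-\psi_0$ and $\psi_{xx}$ are bounded on compact time intervals, and $\psi_x\in C^3_b$ locally uniformly in $t>0$.

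\begin{theorem}\label{thmD}
Let Assumptions \ref{A1}--\ref{A3} hold. There are $\delta_0,K>0$ such that every solution of \eqref{far} with $n(0)\le\delta_0$ is global and satisfies
\[
\sup_{t\ge0}n(t)\le Kn(0),\qquad\limsup_{t\to\infty}n(t)\le K\kappa(\Im\psi_0).
\]
\end{theorem}

\section{Spectral analysis and semigroup estimates}\label{sec3}

Write $\Gamma'(0)=-a(1+i\beta)$ and
\[
d=\alpha_1+\alpha_2\beta,\qquad b=\alpha_2(1+\beta^2).
\]
Assumptions \ref{A2} and \ref{A3} say that $a>0$ and $d>0$. The limit of $L$ at $+\infty$ is $L_+w=\alpha w''+cw'+\Gamma'(0)\Re w$. In the real coordinates $(\vartheta,\sigma)$ defined by $w=(1+i\beta)\sigma+i\vartheta$, its symbol is
\begin{equation}\label{symbol}
L_+(z)=\begin{pmatrix}dz^2+cz&bz^2\\-\alpha_2z^2&(\alpha_1-\alpha_2\beta)z^2+cz-a\end{pmatrix}.
\end{equation}
For real $\xi$, the real matrix $L_+(i\xi)-ic\xi$ has trace $-2\alpha_1\xi^2-a$ and determinant $|\alpha|^2\xi^4+ad\xi^2$. Hence the eigenvalues of $L_+(i\xi)$ have negative real part for $\xi\ne0$. Near $z=0$ one eigenvalue is close to $-a$, and the other is $cz+dz^2+O(z^4)$.

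We use the following standard facts, see \cite{Hen,Lun,Pal,San}. Let $\mathcal A=\alpha\partial^2+B_1(x)\partial+B_0(x)$, where the matrices $B_j$ are continuous and have limits at $\pm\infty$. Then $\mathcal A$ is sectorial on $L^2$ and on the space $\Cub$ of bounded uniformly continuous functions. Call $s$ regular if it is not an eigenvalue of one of the two limiting symbols at some $z\in i\R$. For regular $s$ the operator $s-\mathcal A$ is Fredholm on both spaces. Its index is locally constant, and equals the number of stable spatial eigenvalues at $+\infty$ minus that at $-\infty$. Bounded solutions of $(s-\mathcal A)y=g$ then decay exponentially if $g$ does. For other $s$ the operator is not Fredholm on $L^2$.

For $\mu>0$ let $X=\{w:(1+e^{\mu x})w\in\Cub\}$ with the weighted supremum norm $\|\cdot\|_X$. Let $X^1=\{w:w,w'\in X\}$ with norm $\|w\|_1=\|w\|_X+\|w'\|_X$.

\begin{lemma}\label{semigroup}
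Let $\mu>0$ be sufficiently small. Then $L$ generates an analytic semigroup on $X$. There are $\nu_0>0$ and a real linear functional $\Pi:X\to\R$ with $\Pi V_\star'=1$, $\Pi L=0$ and $|\Pi w|\le C\|e^{\mu x}w\|_\infty$, such that for $\Pi w=0$ and $t>0$
\[
\|e^{tL}w\|_1\le Ce^{-2\nu_0t}\min\big(\|w\|_1,\,t^{-1/2}\|w\|_X\big).
\]
\end{lemma}

\begin{proof}
Conjugation with the weight replaces $z=i\xi$ by $z=i\xi-\mu$ at $+\infty$. For small $\mu$ the eigenvalues of $L_+(i\xi-\mu)$ have real part at most $-c\mu/2$. For small $\xi$ this follows from the expansion above, for large $\xi$ from $\alpha_1>0$, and in between by continuity. At $-\infty$ the eigenvalues are $\alpha z^2+cz+i\omega+G(0)$ and the same polynomial with conjugate coefficients. Their real parts are at most $g_1(0)/2$ for $\Re z\in\{0,-\mu\}$.

Thus $s-L$ is Fredholm of index $0$ on $X$ for $\Re s>-c\mu/2$. The spectrum in this half plane consists of isolated eigenvalues of finite multiplicity, and the generalized eigenfunctions lie in $H^2$. On $L^2$, all points of the connected set $\{\Re s\ge0,\ s\ne0\}$ are regular, so the index is $0$ there too. By Assumption \ref{A4}, the only eigenvalue on $X$ with $\Re s\ge0$ is therefore $0$, and it is algebraically simple with eigenfunction $V_\star'$. Sectoriality gives a spectral gap and the asserted estimate, where $w\mapsto(\Pi w)V_\star'$ is the Riesz projection.

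On the larger space with weight $e^{\mu x}$ the resolvent is also meromorphic near $0$, by the same bounds on the symbols, and it extends the resolvent on $X$. So the Riesz projection is bounded in that norm as well.
\end{proof}

\section{Estimates of the far field}\label{sec4}

\subsection{Energy estimates}
For a complex function $\zeta$ with $\sigma=\Re\zeta$ let
\[
E[\zeta]=|\zeta_x|^2+m\sigma^2,\qquad D[\zeta]=|\zeta_{xx}|^2+\sigma_x^2+\sigma^2,\qquad Y^2=|\zeta_x|^2+D[\zeta].
\]
We fix $m>0$ with $(a\beta-m\alpha_2)^2<4\alpha_1am$. If $\alpha_2=0$, any large $m$ will do. Otherwise take $m=a(\alpha_1+d)/\alpha_2^2$, for which the right side exceeds the left by $4a^2\alpha_1d/\alpha_2^2$.

\begin{lemma}\label{energy}
There is $c_0>0$ such that $\zeta_t=\alpha\zeta_{xx}+\Gamma'(0)\sigma+f$ implies
\[
E_t\le j_x-c_0D+C|f|^2,\qquad j=2\Re(\bar\zeta_x\zeta_t)+2(a+m\alpha_1)\sigma\sigma_x .
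\]
Moreover, $|j|\le C\sqrt E(\sqrt D+|f|)$.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{align*}
\tfrac12(E_t-j_x)={}&-\alpha_1|\zeta_{xx}|^2-am\sigma^2+(a\beta-m\alpha_2)\sigma\Im\zeta_{xx}\\
&-(a+m\alpha_1)\sigma_x^2+\Re\big((m\sigma-\bar\zeta_{xx})f\big).
\end{align*}
The first line is a negative definite form in $(\zeta_{xx},\sigma)$ by the choice of $m$.
\end{proof}

Since $d>0$, we can fix $N,c_1>0$ such that
\begin{equation}\label{coercive}
d\vartheta_x^2+b\vartheta_x\sigma_x+Nc_0D\ge3c_1Y^2
\quad\text{whenever }\vartheta_x=\Im\zeta_x-\tilde\beta\sigma_x,\ |\tilde\beta-\beta|\le1 .
\end{equation}

We localize with Gaussian weights as in Aronson \cite{Aro}. For related energy estimates on unbounded domains see \cite{GS}. Given $x_0\in\R$ and $0<R^2\le t$, put for $t-R^2\le s\le t$
\[
\chi(x,s)=\frac1R\exp\Big(-\frac{\gamma(x-x_0)^2}{R^2+t-s}\Big),\qquad \av g(s)=\int_\R\chi(x,s)g(x,s)\,dx .
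\]
Here $\gamma>0$ is a small fixed constant. We have $\av1\le C$,
\begin{equation}\label{weight}
\chi_x^2/\chi=-4\gamma\chi_s,\qquad |g(x_0,t)|^2\le C\av{|g|^2+R^2|g_x|^2}(t).
\end{equation}
Below, $\bar\psi(t)$ denotes an $x$-independent solution of \eqref{far} with real part $\bar\rho$. The choice $\bar\psi=0$ is allowed.

\begin{lemma}\label{smoothing}
Let $\psi$ solve \eqref{far} and suppose $n+|\bar\rho|\le\min(1,R^{-1})$ on $[t-R^2,t]$. Then $\zeta=\psi-\bar\psi$ satisfies
\begin{align}
\av E(s_2)+\int_{s_1}^{s_2}\av D\,ds&\le C\av E(s_1),\qquad t-R^2\le s_1\le s_2\le t,\label{sm1}\\
E(x_0,t)+\av E(t)&\le CR^{-2}\int_{t-R^2}^t\av E\,ds.\label{sm2}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{energy} applies with $|f|\le CR^{-1}\sqrt E$. We multiply by $\chi$, integrate, and use
\[
|\chi_xj|\le\tfrac{c_0}2\chi D+\chi|f|^2+CE\chi_x^2/\chi .
\]
For small $\gamma$ the last term is absorbed by $\chi_sE$. Hence $\av E'+\frac{c_0}2\av D\le CR^{-2}\av E$, which proves \eqref{sm1}.

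For $\zeta_x=\psi_x$ the inhomogeneity is $2\alpha\psi_x\psi_{xx}+(\Gamma'(\rho)-\Gamma'(0))\rho_x$. It is bounded by $CR^{-1}E[\zeta_x]^{1/2}$, so \eqref{sm1} also holds for $\zeta_x$. Since $E[\zeta_x]\le CD[\zeta]$, we obtain for $s_1\le t-R^2/2$
\[
R^2\av{E[\zeta_x]}(t)\le C\int_{t-R^2/2}^t\av{D[\zeta]}\,ds\le C\av{E[\zeta]}(s_1).
\]
Now apply \eqref{weight} to $\zeta_x$ and $\sigma$, and average over $s_1$.
\end{proof}

\subsection{An exponential entropy}
For small $k\in\R$, the implicit function theorem gives $\rho_k=O(k^2)$ and $F(k)\in\R$ with $\Gamma(\rho_k)-\alpha k^2=iF(k)$. So $\rho_k+ikx+iF(k)t$ is a plane wave solution of \eqref{far}. Put
\[
\beta_k=\frac{\Im\Gamma'(\rho_k)}{\Re\Gamma'(\rho_k)},\qquad\ell_k(z)=\Im z-\beta_k\Re z .
\]
Then $\ell_k(\Gamma'(\rho_k))=0$, $\ell_0(i\alpha)=d$ and $\ell_0(\alpha(1+i\beta))=b$. For a solution $\psi$ of \eqref{far} let
\[
\zeta=\psi-\rho_k-ikx-iF(k)t,\qquad\sigma=\Re\zeta,\qquad\vartheta=\ell_k(\zeta),
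\]
and form $E,D,Y,j$ with this $\zeta$. Then
\begin{equation}\label{zetak}
\zeta_t=\alpha(\zeta_{xx}+2ik\zeta_x)+\Gamma'(\rho_k)\sigma+O(E).
\end{equation}
Applying $\ell_k$ and using $\zeta_x=(1+i\beta_k)\sigma_x+i\vartheta_x$, we get
\begin{equation}\label{thetak}
\begin{gathered}
\vartheta_t=v_k\vartheta_x+I_x+O(E),\\
v_k=-2k\ell_k(\alpha),\qquad I=\ell_k(\alpha\zeta_x)+2k\ell_k\big(i\alpha(1+i\beta_k)\big)\sigma .
\end{gathered}
\end{equation}
For a large parameter $\lambda$ we define the following functions of $(x,t,k)$:
\[
\Theta^\pm=\pm\lambda(\phi-\beta_k\sigma)+N\lambda^2E,\qquad P^\pm=\Theta^\pm_x\mp\lambda k,\qquad J^\pm=v_k\pm\lambda I+N\lambda^2j .
\]

\begin{lemma}\label{entropy}
Let $\epsilon>0$ be sufficiently small, $\lambda\ge1/\epsilon$, and $n(t),|k|\le\epsilon/\lambda$. Then
\begin{equation}\label{ent}
\Theta^\pm_t\le\pm\lambda F(k)+J^\pm_x+P^\pm J^\pm-2c_1\lambda^2Y^2 .
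\end{equation}
Moreover, with constants independent of $\epsilon$ and $\lambda$,
\begin{equation}\label{entaux}
\begin{gathered}
|\Theta^\pm\mp\lambda\phi|\le1,\qquad|\partial_k\Theta^\pm|\le C\lambda,\qquad|J^\pm-v_k|\le C\lambda Y,\\
\partial_kJ^\pm=\mp\lambda\big(d+O(\epsilon+\lambda Y)\big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $\sqrt E\le C\epsilon/\lambda$. By \eqref{zetak}, Lemma \ref{energy} applies with $|f|\le C\epsilon\sqrt E$, and $|\zeta_t|\le CY$. Hence $|E_x|+|j|\le C\epsilon Y/\lambda$ and
\[
P^\pm=\pm\lambda\big(\vartheta_x+O(\epsilon Y)\big),\qquad J^\pm-v_k=\pm\lambda\big(d\vartheta_x+b\sigma_x+O(\epsilon Y)\big).
\]
From \eqref{thetak}, Lemma \ref{energy} and $\lambda\le\epsilon\lambda^2$ we obtain
\[
\Theta^\pm_t\mp\lambda F(k)\le v_kP^\pm+J^\pm_x-Nc_0\lambda^2D+C\epsilon\lambda^2Y^2 .
\]
We add and subtract $P^\pm(J^\pm-v_k)=\lambda^2(d\vartheta_x^2+b\vartheta_x\sigma_x+O(\epsilon Y^2))$. Then \eqref{coercive} gives \eqref{ent}.

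For the derivatives in $k$, note that $\partial_k\zeta_x=-i$, $\partial_k\zeta_t=-iF'(k)$, $\partial_k\sigma=O(k)$ and $\partial_k\sigma_x=0$. Thus
\[
\partial_kE=O(\sqrt E),\qquad\partial_kj=O(Y),\qquad\partial_kI=-d+O(\epsilon),\qquad\partial_kv_k=O(1)=O(\epsilon\lambda).
\]
This proves \eqref{entaux}.
\end{proof}

\subsection{Doubling of variables}
The next lemma is the central estimate. It bounds the mean wavenumber by $C\delta$, where $C$ does not depend on the a priori bound $K\delta$.

\begin{lemma}\label{doubling}
There are $\epsilon,C>0$ with the following property. Let $\lambda\ge1/\epsilon$, $K\ge2$, $0<K\delta\le\epsilon/\lambda$ and $h=1/(\lambda\delta)$. Let $\psi$ solve \eqref{far} with $n\le\epsilon/\lambda$ on $[0,T]$, with $n(T)\le K\delta$, and with
\[
|\phi(x,0)-\phi(y,0)|\le\delta|x-y|+B\qquad(x,y\in\R)
\]
for some $B\ge0$. Assume further that
\begin{equation}\label{Q}
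Q:=e^{\lambda B}(1+T/h^2)^{-5/2}+\int_0^{T/h^2}\frac{e^{n(T-h^2s)/\delta}}{(1+s)^3}\,ds\le2e^K .
\end{equation}
Then $|\phi(x_0+Kh,T)-\phi(x_0,T)|\le C\delta Kh$ for all $x_0\in\R$.
\end{lemma}

\begin{proof}
We work on the half plane $z=x-y>0$ and use the scaled variables
\[
\hat z=z/h,\qquad\hat y=(y-x_0)/h,\qquad\hat t=(T-t)/h^2 .
\]
We let the wavenumber in Lemma \ref{entropy} depend on $z$:
\[
k(z)=\delta\big(1+(1+\hat z)^{-1/2}\big)\in(\delta,2\delta],\qquad-\lambda k'(z)=\tfrac12h^{-2}(1+\hat z)^{-3/2}\le\epsilon^2 .
\]
Define
\begin{align*}
H(x,y,t)&=\Theta^+(x,t,k(z))+\Theta^-(y,t,k(z))-\lambda\int_0^zk,\\
\mathbf J(x,y,t)&=\big(J^+(x,t,k(z)),\,J^-(y,t,k(z))\big).
\end{align*}
By \eqref{entaux},
\begin{equation}\label{Happrox}
\Big|H-\lambda\Big(\phi(x,t)-\phi(y,t)-\int_0^zk\Big)\Big|\le2 .
\end{equation}

\textbf{Step 1: the differential inequality.}
Quantities with superscript $+$ are evaluated at $x$, and those with superscript $-$ at $y$. Their subscripts denote derivatives at fixed $k$. In this proof $Y^2$ stands for $Y(x)^2+Y(y)^2$. With $\Xi=\partial_k\Theta^++\partial_k\Theta^-=O(\lambda)$ we have $\nabla H=(P^++k'\Xi,\,P^--k'\Xi)$. Since $k'<0$, \eqref{entaux} gives
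\begin{align*}
\nabla H\cdot\mathbf J&=P^+J^++P^-J^-+O(\lambda^2|k'|Y),\\
\div\mathbf J&=J^+_x+J^-_y+k'(\partial_kJ^+-\partial_kJ^-)=J^+_x+J^-_y+\lambda|k'|\big(2d+O(\epsilon+\lambda Y)\big).
\end{align*}
We add the two inequalities \eqref{ent}. The terms $\pm\lambda F(k)$ cancel, and
\begin{align*}
H_t-\div\mathbf J-\nabla H\cdot\mathbf J&\le-2c_1\lambda^2Y^2-\lambda|k'|(2d-C\epsilon-C\lambda Y)\\
&\le-c_1\lambda^2Y^2-d\lambda|k'| .
\end{align*}
The last step uses Young's inequality, $\lambda|k'|\le\epsilon^2$ and the smallness of $\epsilon$. Therefore
\begin{equation}\label{eH}
\partial_te^H\le\div(e^H\mathbf J)-e^H\big(c_1\lambda^2Y^2+d\lambda|k'|\big).
\end{equation}

\textbf{Step 2: localization.}
With a constant $A\ge1$ put
\[
W=A+\hat t+|\hat y|+\hat z^2,\qquad\varpi=\min(\hat z,1)^2\,W^{-4}.
\]
This weight vanishes on the diagonal. The function $H$ is bounded above for $0\le t\le T$, by \eqref{Happrox}, $k>\delta$ and the boundedness of $\psi-\psi_0$. So we may multiply \eqref{eH} by $\varpi$ and integrate by parts. Using $|J^\pm-v_k|\le C\lambda Y$ and Young's inequality, we find
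\[
\frac d{dt}\iint e^H\varpi\le\iint e^H\Big(\varpi_t+|v_k||\varpi_x+\varpi_y|+C\frac{|\nabla\varpi|^2}{\varpi}-d\lambda|k'|\varpi\Big).
\]
All double integrals are taken with respect to $d\hat y\,d\hat z$. Now $|v_k|\le C\delta\le C/h$ and $\partial_x+\partial_y=h^{-1}\partial_{\hat y}$. Hence the bracket is at most
\[
h^{-2}\Big[\Big(\frac{C}{A+\hat z^2}-\frac d2(1+\hat z)^{-3/2}\Big)\varpi+C\,\mathbf 1_{\hat z<1}W^{-4}\Big],
\]
with $C$ independent of $A$. We fix $A$ so large that the coefficient of $\varpi$ is negative for all $\hat z$.

By \eqref{Happrox} we have $H\le n(t)/\delta+2$ for $\hat z<1$, and $H\le\lambda B+2$ at $t=0$. Moreover,
\[
\iint W^{-4}\le C(1+\hat t)^{-5/2},\qquad\iint_{\hat z<1}W^{-4}\le C(1+\hat t)^{-3}.
\]
Integration in time gives $\iint e^H\varpi\le CQ\le Ce^K$ at $t=T$.

\textbf{Step 3: the pointwise bound.}
Consider the square $0\le\hat y\le1$, $K\le\hat z\le K+1$ at time $T$. There $\varpi\ge C^{-1}K^{-8}$. Since $\lambda h\,n(T)\le K$, we also have
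\[
H\ge\lambda\big(\phi(x_0+Kh,T)-\phi(x_0,T)\big)-5K-4 .
\]
Hence $\phi(x_0+Kh,T)-\phi(x_0,T)\le CK/\lambda=C\delta Kh$. The lower bound follows because \eqref{far} is invariant under $x\mapsto-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $K\ge\max(2,\epsilon^{-1/3})$, to be fixed below. Put $\lambda=K^3$ and $\delta_0=\epsilon/(2K^4)$. For $0<\delta\le2\delta_0$ let
\[
R=\frac1{K\delta},\qquad l=Kh=\frac1{K^2\delta}\ge1 .
\]
Suppose that $n(T)\le K\delta$ and that the conclusion of Lemma \ref{doubling} holds, for all $T\in[t-R^2,t]$. At these times
\[
|\phi_x(x)|\le C\delta+\int_x^{x+l}|\phi_{xx}|,\qquad\text{hence}\qquad E[\psi](x)\le C\Big(\delta^2+D(x)+l\int_0^lD(x+y)\,dy\Big),
\]
where $D=D[\psi]$. By \eqref{sm1} with center $x_0+y$ we have $\int_{t-R^2}^t\av{D(\cdot+y)}\,ds\le C(K\delta)^2$. So \eqref{sm2} gives
\[
E[\psi](x_0,t)\le C\delta^2+CR^{-2}l^2(K\delta)^2\le C\delta^2 .
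\]
Thus
\begin{equation}\label{improve}
n(t)\le C_2\delta,\qquad\text{with $C_2$ independent of $K$.}
\end{equation}
If instead $t\le R^2$, $n(0)\le\delta$ and $n\le K\delta$ on $[0,t]$, then \eqref{improve} follows directly from Lemma \ref{smoothing} with $\sqrt t$ in place of $R$. We now fix $K\ge2C_2$.

Let $\delta=n(0)$, which we may assume positive. As long as $n\le K\delta$, Lemma \ref{doubling} applies with $B=0$, since $Q\le1+e^K/2$. Then \eqref{improve} gives $n\le K\delta/2$. By continuity the solution is global and $n\le Kn(0)$.

Next let $n_\infty=\limsup n(t)$ and suppose $n_\infty>K\kappa(\Im\psi_0)$. Put $\delta=3n_\infty/(2K)\le2\delta_0$. Since $\delta>\kappa(\Im\psi_0)$, the condition on $\phi(\cdot,0)$ in Lemma \ref{doubling} holds with some finite $B$. For large $T$ we have $n(T)\le K\delta$, and \eqref{Q} holds by dominated convergence. Now \eqref{improve} gives $n_\infty\le K\delta/2=\frac34n_\infty$, a contradiction.
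\end{proof}

\subsection{Bounded phases}
If $|\bar\psi(0)|\le\delta$ is small, the ODE $\bar\psi'=\Gamma(\bar\rho)$ yields $\theta_\infty\in\R$ with
\begin{equation}\label{ode}
|\theta_\infty|\le C\delta,\qquad|\bar\psi(t)-i\theta_\infty|\le C\delta e^{-at/2}.
\end{equation}

\begin{lemma}\label{bounded}
Let $\|\psi_0\|_{W^{1,\infty}}+|\bar\psi(0)|\le\delta$ be sufficiently small. Then
\begin{equation}\label{diffusive}
\|\psi(\cdot,t)\|_\infty+\sqrt{1+t}\,n(t)\le C\delta,\qquad t\ge0 .
\end{equation}
For $t\ge1$, the difference $\zeta=\psi-\bar\psi$ with initial value $\zeta_0$ satisfies
\begin{equation}\label{gauss}
|\zeta(x_0,t)|^2+tE[\zeta](x_0,t)\le\frac C{\sqrt t}\int_\R e^{-\gamma(x_0-y)^2/(2t)}\big(|\zeta_0|^2+|\zeta_0'|^2\big)dy .
\end{equation}
\end{lemma}

\begin{proof}
For $t\le1$, \eqref{diffusive} follows from Theorem \ref{thmD} and Duhamel's formula. Let $t\ge1$ and assume that the left side of \eqref{diffusive} is at most a small constant $\epsilon\gg\delta$ on $[0,t]$. Lemma \ref{energy} applies to $\zeta$ with $|f|\le C(E+|\bar\rho|\sqrt E)$. The function $\vartheta=\ell_0(\zeta)=O(\epsilon)$ solves
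\[
\vartheta_t=(d\vartheta_x+b\sigma_x)_x+\ell_0(f).
\]
By \eqref{coercive}, the density $\cE=\frac12\vartheta^2+NE$ therefore satisfies
\[
\cE_t\le\tilde\jmath_x-2c_1Y^2+C|\bar\rho|\cE,\qquad\tilde\jmath=\vartheta(d\vartheta_x+b\sigma_x)+Nj=O(\sqrt\cE\,Y).
\]
We integrate against $\chi$ with $R^2=t$, as in Lemma \ref{smoothing}. Since $\bar\rho$ is integrable in time, this gives
\[
\av\cE(t)+\int_0^t\av E\,ds\le C\av\cE(0).
\]
Lemma \ref{smoothing} is applicable with $R^2=t/2$, and the corresponding weight is at most $\sqrt2\chi$. So \eqref{sm2}, together with \eqref{weight} for $\vartheta$, gives \eqref{gauss}. For $\bar\psi=0$, \eqref{gauss} improves the assumed bound $\epsilon$ to $C\delta$. A continuity argument completes the proof.
\end{proof}

\section{Decomposition of the dynamics}\label{sec5}

Let $\psi$ be a global solution of \eqref{far}. We seek $U$ in the form
\begin{equation}\label{ansatz}
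U(x,t)=e^{-i\omega t+\psi(x,t)}\big(V_\star(\xi)+w(\xi,t)\big),\qquad\xi=x-p(t),\quad p(t)=ct+\tau(t),
\end{equation}
and write $\tilde\psi(\xi,t)=\psi(p(t)+\xi,t)$ and $\tilde\rho=\Re\tilde\psi$. Then \eqref{Evo} is equivalent to the following equation for $v=V_\star+w$:
\[
v_t=\alpha v_{\xi\xi}+(c+\dot\tau+2\alpha\tilde\psi_\xi)v_\xi+\cN(\tilde\rho,v),\qquad\cN(\rho,v)=\big(G(e^{2\rho}|v|^2)-G(e^{2\rho}r^2)\big)v .
\]
The point of \eqref{ansatz} is that $\cN(\rho,0)=\cN(\rho,r)=0$ for every $\rho$. By \eqref{decay}, the first two $\rho$-derivatives of $\cN(\rho,V_\star(\xi))$ are therefore $O(e^{-\mu_\star|\xi|})$. Taylor's formula gives
\begin{equation}\label{weq}
w_t=Lw+\dot\tau(V_\star'+w_\xi)+\cB+\cR,\qquad\cB=\cB(\tilde\psi_\xi,\tilde\rho)=2\alpha\tilde\psi_\xi V_\star'+\tilde\rho\,\partial_\rho\cN(0,V_\star),
\end{equation}
where, for small $n$ and $w$,
\begin{align*}
|\cB|&\le Ce^{-\mu_\star|\xi|}(|\tilde\psi_\xi|+|\tilde\rho|),\\
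|\cR|&\le Ce^{-\mu_\star|\xi|}\tilde\rho^2+C(|\tilde\psi_\xi|+|\tilde\rho|+|w|)(|w|+|w_\xi|).
\end{align*}
We fix a small $\mu<\mu_\star/2$ as in Lemma \ref{semigroup} and put
\[
n_+(t)=\sup_\xi\,\min(1,e^{\mu\xi})\big(|\tilde\psi_\xi|+|\tilde\rho|\big)\le n(t).
\]
The pointwise bounds and the bound for $\Pi$ in Lemma \ref{semigroup} give
\begin{equation}\label{nonlin}
\begin{gathered}
\|\cB\|_X\le Cn_+,\qquad\|\cR\|_X\le Cn_+^2+C(n+\|w\|_1)\|w\|_1,\\
|\Pi\cR|\le C(n_++\|w\|_1)^2 .
\end{gathered}
\end{equation}
The condition $\Pi w=0$ is preserved if
\begin{equation}\label{taueq}
(1+\Pi w_\xi)\,\dot\tau=-\Pi(\cB+\cR).
\end{equation}

\begin{lemma}\label{core}
Let $\sup_tn(t)\le\delta$ and $\|w_0\|_1\le\delta$, with $\delta$ sufficiently small. Then the solution with $U(\cdot,0)=e^{\psi_0}(V_\star+w_0)$ is global. It has the form \eqref{ansatz} with $\Pi w=0$, $\tau\in C^1$, $|\tau(0)|\le C\delta$ and
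\begin{equation}\label{slave}
\|w(t)\|_1+|\dot\tau(t)|\le C\delta e^{-\nu_0t}+C\sup_{0\le s\le t}e^{-\nu_0(t-s)}n_+(s).
\end{equation}
\end{lemma}

\begin{proof}
The function $\tau\mapsto\Pi((V_\star+w_0)(\cdot+\tau)-V_\star)=\tau+O(\tau^2+\delta)$ is continuous, so it has a zero $\tau(0)=O(\delta)$. This defines $w(0)$ with $\|w(0)\|_1\le C\delta$.

Solve \eqref{taueq} for $\dot\tau$ and insert the result into \eqref{weq}. Since $\psi_{xx}$ is bounded on compact time intervals, we obtain a semilinear system whose nonlinearity is locally Lipschitz from $X^1\times\R$ to $X\times\R$. It has a solution as long as $\|w\|_1$ stays below a small constant $\epsilon$. By uniqueness, \eqref{ansatz} then represents $U$.

From \eqref{nonlin} we get $|\dot\tau|\le C(n_++\|w\|_1)$. The sum of the terms after $Lw$ in \eqref{weq} equals $g-(\Pi g)V_\star'$ with $g=\dot\tau w_\xi+\cB+\cR$. Hence Lemma \ref{semigroup} yields
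\[
\|w(t)\|_1\le C\delta e^{-2\nu_0t}+C\int_0^t\frac{e^{-2\nu_0(t-s)}}{\sqrt{t-s}}\big(n_+(s)+(\delta+\epsilon)\|w(s)\|_1\big)ds .
\]
Multiply by $e^{\nu_0t}$, take the supremum in time and absorb the last term. This gives \eqref{slave}. In particular $\|w\|_1\le C\delta<\epsilon$, so the solution is global.
\end{proof}

Integrating \eqref{slave} would only bound $\tau$ by $C\delta\sqrt t$ in the setting of Theorem \ref{thmB}. The improvement comes from the fact that the linear part of $\dot\tau$ is a time derivative.

\begin{lemma}\label{drift}
If $\mu$ is small enough, there is a real linear functional $\Lambda$ on bounded continuous functions, with $|\Lambda g|\le C\sup_\xi\min(1,e^{2\mu\xi})|g(\xi)|$, such that for bounded $\psi_0$ the solution from Lemma \ref{core} satisfies
\[
\Big|\frac d{dt}\big(\tau-\Lambda\tilde\psi\big)\Big|\le C(n_++\|w\|_1)^2 .
\]
\end{lemma}

\begin{proof}
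We have $\tilde\psi_t=L_+\tilde\psi+S$ with $|S|\le C(|\dot\tau||\tilde\psi_\xi|+|\tilde\psi_\xi|^2+\tilde\rho^2)$. In the coordinates $(\tilde\vartheta,\tilde\rho)$ of \eqref{symbol},
\[
L_+\tilde\psi=\cM(\partial_\xi)(\tilde\vartheta_\xi,\tilde\rho)^\top,
\]
where $\cM(z)$ is $L_+(z)$ with its first column divided by $z$. The entries of $\cM$ have degree at most $2$, and $\det\cM$ has degree $3$. The determinant has no zero on $i\R$, because $L_+(i\xi)$ is invertible for $\xi\ne0$ and $\det\cM(0)=-ac$.

Hence $\cM(\partial)^{-1}$ and $\partial\cM(\partial)^{-1}$ act on bounded functions by convolution with exponentially decaying measures. Thus
\[
(\tilde\psi_\xi,\tilde\rho)=\cK*(\tilde\psi_t-S)
\]
for such a matrix-valued measure $\cK$, which does not depend on $\mu$. Let $2\mu$ be smaller than its decay rate, and put $\Lambda g=-\Pi\,\cB(\cK*g)$. This functional has the stated bound. Equation \eqref{taueq} becomes
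\[
\dot\tau=\frac d{dt}\Lambda\tilde\psi-\Lambda S-\Pi\cR-\dot\tau\,\Pi w_\xi .
\]
The assertion follows from \eqref{nonlin} and $|\dot\tau|\le C(n_++\|w\|_1)$.
\end{proof}

\section{Nonlinear stability}\label{sec6}

Rough data are first smoothed over a unit time interval. The following lemma is proved in the Appendix.

\begin{lemma}\label{layer}
In the setting of Theorem \ref{thmA} there is a smooth real function $\phi_1$ with $\|\phi_1'\|_{C^4_b}\le C\delta$, which is constant for $x\le-1$ and for which $\phi_1-\phi_0$ is bounded on $\R_+$, such that for $0\le t\le1$
\[
U=e^{i\phi_1-i\omega t}\big(V_\star(x-ct)+v(x,t)\big),\qquad\|v(\cdot,t)\|_\infty+\|v(\cdot,1)\|_{C^3_b}\le C\delta .
\]
If $\phi_0=0$, then $\phi_1=0$, and there is $v_+\in\C$ with $|v_+|\le C\delta$ and
\[
|v(\cdot,1)-v_+|^2+|v_x(\cdot,1)|^2\le Ce^{-|\cdot|}*g_0,\qquad g_0(y)=|u_0(y)-u_+|^2+\delta^2\min(1,e^{-\mu_\star y}).
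\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmA}]
We restart at time $1$, that is, we replace $U$ by $e^{i\omega}U(x+c,t+1)$. With $v_1=v(\cdot+c,1)$, the new initial value equals $e^{\psi_0}(V_\star+w_0)$, where
\begin{equation}\label{init}
\psi_0=i\phi_1(\cdot+c)+\log\Big(1+\frac{v_1}r\Big),\qquad w_0=\frac{v_1\,(r-V_\star)}{r+v_1}.
\end{equation}
By \eqref{decay} we have $\|w_0\|_1\le C\delta$. Moreover, $n(0)\le C\delta$ and $\kappa(\Im\psi_0)=\kappa_+(\phi_0)$. So Theorem \ref{thmD} and Lemma \ref{core} apply. They give \eqref{rep} with $\phi=\Im\psi$ and $u=(e^\rho-1)V_\star(\xi)+e^\rho w$, and
\[
\Delta(t)\le C\delta e^{-\nu_0t}+C\sup_{s\le t}e^{-\nu_0(t-s)}n(s).
\]
The two upper bounds in \eqref{mainest} now follow from Theorem \ref{thmD}. The lower bound holds because $\phi(\cdot,t)-\phi_0$ is bounded on $\R_+$ for each $t$.

Returning to the original time, we extend $\phi$ constantly and $\tau$ affinely to $[0,1]$. There the estimates follow from Lemma \ref{layer}.
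\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We keep the restarted solution. In the course of the proof we decrease $\nu$ finitely many times. This only increases $M$, and it also absorbs the shift in time. Now $\|\psi_0\|_{W^{1,\infty}}\le C\delta$, so \eqref{diffusive} and \eqref{slave} give
\[
\|\psi\|_\infty+\sqrt{1+t}\,\big(n+\|w\|_1+|\dot\tau|\big)\le C\delta .
\]
Together with Lemma \ref{drift} this proves i).

Let $\bar\psi(0)=\log(1+v_+/r)$, and take $\theta_\infty$ from \eqref{ode}. By Lemma \ref{layer},
\[
|\zeta_0|^2+|\zeta_0'|^2\le Ce^{-|\cdot|}*g_0 .
\]
We insert this into \eqref{gauss} and split $g_0$ at $y=ct/4$. The mean values of the right part over intervals longer than $\sqrt{ct/4}$ are at most $\cT(ct/4)^2+\delta^2e^{-\mu_\star ct/4}$. Its convolution with the Gaussian is therefore bounded by a multiple of this number. The left part is bounded by $C\delta^2$, and it contributes at most $C\delta^2e^{-2\nu t}$ at points $x_0\ge ct/2$. With \eqref{ode} we obtain
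\begin{equation}\label{tail}
|\psi-i\theta_\infty|+\sqrt{1+t}\,(|\psi_x|+|\rho|)\le CM(t)\qquad\text{for }x\ge ct/2 .
\end{equation}
For $t\le1$ this already follows from \eqref{diffusive}.

Since $p(t)\ge3ct/4-1$, both $e^{\mu\xi}$ and $V_\star(\xi)$ are exponentially small in $t$ for $x<ct/2$. Hence
\[
|\Lambda(\tilde\psi-i\theta_\infty)|+\sqrt{1+t}\,n_+(t)\le CM(t).
\]
Splitting the supremum in \eqref{slave} at $s=t/2$ gives $\sqrt{1+t}\,\|w\|_1\le CM(t)$. By \eqref{ansatz}, the error in ii) is pointwise at most $C|\psi-i\theta_\infty||V_\star(\xi)|+C|w|\le CM(t)$. Finally, Lemma \ref{drift} yields for $t'\ge t$
\[
|\tau(t')-\tau(t)|\le CM(t)+C\int_t^{t'}\frac{M(s)^2}{1+s}\,ds .
\]
Under the condition in iii) we have $M(t)\to0$ and the integral converges. This proves iii).
\end{proof}

\section{Unbounded drift of the front}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $V=V_\star$. From $V'=V(1-V^2)$ we get $V''+V'+G(V^2)V=0$. Since $G(0)=-2$ and $G'(1)=-1$, Assumptions \ref{A1}--\ref{A3} hold with $a=2$. The operator $L$ acts on real and imaginary parts separately, by
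\[
L_1=\partial^2+\partial+G(V^2)+2V^2G'(V^2),\qquad L_2=\partial^2+\partial+G(V^2).
\]
Assumption \ref{A4} is verified in the Appendix.

Let $0\le\varsigma\le1$ be smooth, with $\varsigma=0$ for $x\le3$ and $\varsigma=1$ for $x\ge4$. Put
\[
\varphi_0(x)=\delta\,\varsigma(x)(\log x)^{-q}\cos(\sqrt x/10),\qquad u_0=(e^{i\varphi_0}-1)V .
\]
We apply Lemmas \ref{bounded} and \ref{core} directly at time $0$, with $\psi_0=i\varphi_0$, $w_0=0$ and $\tau(0)=0$. The resulting shift differs from that of Theorem \ref{thmB} by a bounded function, since both satisfy $\||U|-V(\cdot-t-\tau)\|_\infty\le C\delta$. We have $n+\|w\|_1+|\dot\tau|\le C\delta(1+t)^{-1/2}$.

\textbf{Step 1: the amplitude decays faster.}
From $\rho_t=\rho_{xx}-2\rho+O(n^2)$ we get $\|\rho\|_{W^{1,\infty}}\le C(1+t)^{-1}$. Hence $\|\Re\cB\|_X+\|\cR\|_X\le C(1+t)^{-1}$. Since $L$ commutes with complex conjugation, $\Pi g=\Pi\Re g$. So \eqref{taueq} and the real part of \eqref{weq} give
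\[
|\dot\tau|+\|\Re w\|_X\le C(1+t)^{-1}.
\]
Let $A=e^{\tilde\rho}|V+w|$ be the modulus of $U$ in the moving frame, and let $y=A-V$. For real $s$,
\[
0\le|V+is|-V\le\min(|s|,s^2/V)\le|s|^{3/2}V^{-1/2}.
\]
Consequently $|y|\le C(1+t)^{-3/4}V^{-1/2}$.

\textbf{Step 2: the phase gradient pushes the front.}
For $0\le\xi\le1$ we have $A\ge\frac12$, and $U$ has the phase $\Phi=\Im\tilde\psi+\arg(V+w)$. Kato's inequality for $|U|$, obtained from $(|U|^2+\epsilon^2)^{1/2}$ as $\epsilon\to0$, gives in the sense of distributions
\[
y_t\le L_1y+\dot\tau(V'+y_\xi)+Cy^2-\tfrac12\Phi_\xi^2\,\mathbf 1_{[0,1]} .
\]
We test with $\eta=e^\xi V'>0$. This function satisfies $L_1^*\eta=0$ and $\eta+|\eta'|+|\eta''|\le CVe^{-|\xi|}$. By Step 1, the terms $\int\eta y^2$ and $\dot\tau\int\eta'y$ are integrable in time, and $\int\eta y$ is bounded. Thus
\[
\tau(t)\ge C^{-1}\int_0^t\!\int_0^1\Phi_\xi^2\,d\xi\,ds-C .
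\]
Fix $\varrho\in C_c^\infty(0,1)$ with integral $1$, and let $\bar\Phi(t)=\int\varrho\,\Phi\,d\xi$. The phase solves $\Phi_t=\Phi_{\xi\xi}+(1+\dot\tau+2A_\xi/A)\Phi_\xi$ on $(0,1)$. Hence $|\bar\Phi'|\le C\|\Phi_\xi\|_{L^2(0,1)}$, and
\begin{equation}\label{push}
\tau(t)\ge C^{-1}\int_0^t|\bar\Phi'|^2ds-C,\qquad\bar\Phi(t)=\phi(p(t),t)+O(t^{-1/2}).
\end{equation}

\textbf{Step 3: the phase at the front keeps oscillating.}
Let $x_l=(10\pi l)^2$ and $a_l=\delta(\log x_l)^{-q}$, so that $\varphi_0(x_l)=(-1)^la_l$. Define $t_l$ by $p(t_l)=x_l$. Then $t_l\le2x_l$ and $t_{l+1}-t_l\le Cl$. For large $l$,
\[
|\varphi_0(x)-\varphi_0(x_l)|\le\frac{a_l}{10\sqrt{x_l}}\,|x-x_l|\qquad(x\in\R).
\]
For $x\ge x_l/2$ this follows by bounding $\varphi_0'$. For $x<x_l/2$ the right side exceeds $2\delta$.

The far field phase solves the scalar equation $\phi_t=\phi_{xx}+2\rho_x\phi_x$, for which
\[
\pm\Big(\sqrt{(x-x_l)^2+2t}+2\int_0^t\|\rho_x\|_\infty\,ds\Big)
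\]
are a super- and a subsolution. By comparison, $|\phi(x_l,t_l)-(-1)^la_l|\le\frac3{10}a_l$ for large $l$. So $(-1)^l\bar\Phi(t_l)\ge a_l/2$ for large $l$, and the Cauchy--Schwarz inequality gives
\[
\int_{t_l}^{t_{l+1}}|\bar\Phi'|^2ds\ge\frac{\delta^2}{C\,l(\log l)^{2q}} .
\]
We sum over all large $l$ with $t_{l+1}\le t$, the largest of which is comparable to $\sqrt t$. Inserting the result into \eqref{push} proves the theorem.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{layer}]
Let $\phi_1$ be the convolution of $x\mapsto\phi_0(\max(x,0))$ with a smooth probability density supported in $[-1,1]$. Then $|\phi_1-\phi_0|\le\delta(1+\max(-x,0))$. By \eqref{decay}, the function $v(\cdot,0)=e^{i(\phi_0-\phi_1)}(V_\star+u_0)-V_\star$ is $O(\delta)$ in $L^\infty$. With $f=\cN(0,\cdot)\in C^3$ and $V=V_\star(x-ct)$,
\[
v_t=\alpha v_{xx}+f(V+v)-f(V)+2i\alpha\phi_1'(V+v)_x+\alpha\big(i\phi_1''-(\phi_1')^2\big)(V+v).
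\]
The inhomogeneous terms are $O(\delta)$ in $C^3_b$. The bounds on $v$ follow from Duhamel's formula and parabolic smoothing.

Now let $\phi_0=0$. Let $\bar v$ solve $\bar v'=f(r+\bar v)$ with $\bar v(0)=u_+$, and put $v_+=\bar v(1)$. Since $f(r)=0$, the difference $z=v-\bar v$ solves
\[
z_t=\alpha z_{xx}+g,\qquad|g|\le C|z|+C\delta\min(1,e^{-\mu_\star x}).
\]
Let $\eta(y)=e^{-|x-y|/2}$. For $0<t\le1$ and $j=0,1$, the Gaussian bounds for the heat kernel give
\[
\|\eta\,e^{t\alpha\partial^2}z\|_{L^2}+t^{\frac14+\frac j2}\|\eta\,\partial^je^{t\alpha\partial^2}z\|_\infty\le C\|\eta z\|_{L^2}.
\]
Gronwall's lemma first yields $\|\eta z(t)\|_{L^2}^2+\|\eta g(t)\|_{L^2}^2\le C(e^{-|\cdot|}*g_0)(x)$. Duhamel's formula then gives the pointwise estimate at $t=1$.
\end{proof}

\begin{proof}[Verification of Assumption \ref{A4} in Theorem \ref{thmC}]
Write $L_j=\partial^2+\partial+Q_j$. All limits of the $Q_j$ equal $-2$, except for $Q_2(+\infty)=0$. Let $\Re s>-\frac14$ be a spectral point at which $s-L$ is Fredholm of index $0$.

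The polynomial $z^2+z-2-s$ has one root in each open half plane. By the index formula, so has $z^2+z-s$. In both cases the roots add up to $-1$, so the stable root has real part less than $-1$. An eigenfunction $y$ of $L_j$ therefore satisfies $e^{x/2}y\in H^2$, and $s$ is an eigenvalue of the self-adjoint operator $\partial^2+Q_j-\frac14$. This operator is nonpositive, since it annihilates the positive function $e^{x/2}V'$ for $j=1$ and $e^{x/2}V$ for $j=2$. So $s\in(-\frac14,0]$. But then $z^2+z-s$ has no root with positive real part, a contradiction.

The solutions of $L_1y=0$ and $L_2y=0$ that decay at $-\infty$ are the multiples of $V'$ and of $V$, respectively, and $V$ is not square integrable. Hence $\ker L$ is spanned by $V'$. The equation $L_1y=V'$ has no solution in $H^2$, because $e^xV'\in\ker L_1^*$ is not orthogonal to $V'$. Thus $\ker(L^2)=\ker L$.
\end{proof}

\end{document}
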